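\documentclass[10pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[headings]{fullpage}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\std}{std}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
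\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}

\title[The exact range of atom positivity]{The exact range of the Reiner--Shimozono conjecture and the existence of relative Schubert filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We prove that all products of two key polynomials in $n$ variables expand nonnegatively in Demazure atoms if and only if $n\le6$. This property, conjectured for all $n$ by Reiner and Shimozono, was known to hold for $n\le3$ and to fail for $n\ge28$. Our counterexamples in seven variables come from a triple intersection of Schubert varieties of genus two, and their coefficients are signed sums of three Littlewood--Richardson coefficients. We also show that van der Kallen's question on relative Schubert filtrations has a positive answer for $\operatorname{GL}_n(\CC)$ if and only if $n\le5$. For every $n\ge7$, negative atom coefficients occur with positive density.
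\end{abstract}
\maketitle

\section{Introduction}

Reiner and Shimozono conjectured that a product of two key polynomials is a nonnegative combination of Demazure atoms. Pun proved this in three variables \cite{Pun16}. Hodges recently disproved the conjecture with an infinite family of counterexamples, the smallest of which have $28$ variables \cite{Hod26}. These results leave the cases $4\le n\le27$ undecided.

In this paper we decide all of them. We interpret an atom coefficient as an Euler characteristic on a family of triple intersections of Schubert varieties, and show that its sign is governed by the cohomology of general triple intersections. Curves of genus one first appear among these intersections when $n=6$. They obstruct relative Schubert filtrations but do not produce a negative coefficient. A curve of genus two appears when $n=7$, and positivity then fails.

We use the notation of \cite{Hod26}. Let $s_i$ be the transposition $(i,i+1)$, and put $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. For $a\in\ZZ^n$, the \emph{key polynomial} $\kappa_a$ and the \emph{Demazure atom} $\cA_a$ both equal $x^a$ if $a$ is weakly decreasing, and in general they are determined by
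\[
 \kappa_a=\pi_i\kappa_{s_ia},\qquad \cA_a=(\pi_i-1)\cA_{s_ia}\qquad\text{if }a_i<a_{i+1}.
\]
The atoms indexed by $\ZZ_{\ge0}^n$ form a basis of $\ZZ[x_1,\dots,x_n]$, and $[\cA_c]f$ is the coordinate of $f$ at $\cA_c$. We write $|a|$ for the sum of the entries of $a$.

\begin{maintheorem}\label{thm:main}
The inequality $[\cA_c](\kappa_a\kappa_b)\ge0$ holds for all $a,b,c\in\ZZ_{\ge0}^n$ if and only if $n\le6$.
\end{maintheorem}

The failure at $n=7$ comes from an exact formula. Let $c_{\lambda\mu}^\nu$ be the Littlewood--Richardson coefficient, taken to be zero if one of its indices is not a partition.

\begin{maintheorem}\label{thm:seven}
Let $\lambda,\mu,\nu\in\ZZ_{\ge0}^7$ be strictly decreasing, with $|\lambda|+|\mu|=|\nu|$. Define
\[
\begin{aligned}
 a&=(\lambda_7,\lambda_4,\lambda_5,\lambda_6,\lambda_1,\lambda_2,\lambda_3),&\qquad \lambda'&=\lambda-(4,3,2,2,1,0,0),\\
 b&=(\mu_5,\mu_6,\mu_7,\mu_2,\mu_3,\mu_4,\mu_1),& \mu'&=\mu-(4,4,3,2,2,1,0),\\
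 c&=(\nu_3,\nu_1,\nu_6,\nu_5,\nu_2,\nu_7,\nu_4),& \nu'&=\nu-(6,6,5,4,3,2,2),\\
 &&\nu''&=\nu-(6,6,4,5,3,2,2).
\end{aligned}
\]
Then
\begin{equation}\label{eq:seven}
 [\cA_c](\kappa_a\kappa_b)=c_{\lambda\mu}^{\nu}-c_{\lambda'\mu'}^{\nu'}-c_{\lambda'\mu'}^{\nu''}.
\end{equation}
In particular, this coefficient is negative for every integer $m\ge100$ when
\begin{equation}\label{eq:family}
 a=m(0,3,2,1,6,5,4),\qquad b=m(2,1,0,5,4,3,6),\qquad c=m(8,11,2,4,10,1,6).
\end{equation}
\end{maintheorem}
\noindent We have not optimized the constant $100$. None of the proofs relies on a computer calculation.

\subsection{Schubert filtrations and consequences}

Let $B$ be the group of upper-triangular matrices in $G=\operatorname{GL}_n(\CC)$. For $a\in\ZZ^n$, the \emph{dual Joseph module} $P(-a)$ is the space of sections of a globally generated line bundle on a Schubert variety, with character $\kappa_a$. The sections vanishing on the boundary form the \emph{minimal relative Schubert module} $Q(-a)$, with character $\cA_a$; see \cite[\S1.1]{Hod26} for the conventions. A filtration of a finite-dimensional $B$-module is \emph{excellent} if its layers are modules $P(-a)$, and is a \emph{relative Schubert filtration} if they are modules $Q(-a)$.

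Van der Kallen asked whether the tensor product of two modules with excellent filtrations has a relative Schubert filtration \cite[\S6.3, Question~1]{vdK93}. Hodges's examples give a negative answer for $n\ge28$. We determine the exact range here as well, and it differs from the range for characters.

\begin{maintheorem}\label{thm:filtration}
For $G=\operatorname{GL}_n(\CC)$, every tensor product of two $B$-modules with excellent filtrations has a relative Schubert filtration if and only if $n\le5$. For $n=6$ and $a=(0,2,1,0,3,2)$, the module $P(-a)\otimes P(-a)$ has no relative Schubert filtration, although its character is atom positive.
\end{maintheorem}

As in \cite{Hod26}, a negative atom coefficient also contradicts the $K$-theoretic conjecture of Monical, Pechenik, and Searles \cite[Conjecture~4.25]{MPS21}.

\begin{maincorollary}\label{cor:lascoux}
For $a,b$ as in \eqref{eq:family} with $m\ge100$, the product of the Lascoux polynomials of $a$ and $b$ is not a $\ZZ_{\ge0}[\beta]$-linear combination of Lascoux atoms.
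\end{maincorollary}

\subsection{Triple intersections and density}

Fix the relative orders of the entries of $a$, $b$, and $c$. They determine three Schubert varieties, and we let $F$ be the intersection of general translates of these. We will see that $[\cA_c](\kappa_a\kappa_b)$ is a fixed integer combination of shifted Littlewood--Richardson coefficients, whose multipliers add up to $\chi(F,\cO_F)$. A single intersection with negative Euler characteristic therefore gives many negative coefficients.

\begin{maincorollary}\label{cor:density}
Fix $n\ge7$. The number of triples $a,b,c\in\{0,\dots,H\}^n$ with $[\cA_c](\kappa_a\kappa_b)<0$ is $\Theta_n(H^{3n-1})$ as $H\to\infty$. Thus they have positive lower density among the triples with $|a|+|b|=|c|$.
\end{maincorollary}

Hodges proved the corresponding statement for positive coefficients when $n\ge4$ \cite{Hod26}.

\subsection{Related work}

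Atom positivity is known in every rank when one factor is a Schur polynomial \cite{HLMW11} and under Kouno's crystal criterion \cite{Kou20}. An unpublished example of Stembridge, reported in \cite{Hod26}, shows that Schubert filtrations in Polo's stronger sense can fail to exist when $n=6$. Alexandersson has disproved related atom-positivity conjectures for flagged LLT polynomials \cite{Ale26}.

Our combinatorial tool is Knutson's descent cycling \cite{Knu01}. Knutson found by computer that it solves all zero-dimensional Schubert problems for $n\le5$, and he enumerated its equivalence classes on such problems for $n=6$. We reprove the first fact by hand on the way to a classification of the positive-dimensional problems for $n=6$. Our deduction of vanishing for $n\le5$ is close in spirit to Brion's theorem on multiplicity-free subvarieties \cite{Bri03}, and it uses the filtration form of the Pieri--Chevalley formula \cite{Mat00,LS03}. The numbers $\chi(F,\cO_F)$ were studied by Knutson and Buch, who found negative values on $\operatorname{Gr}(4,9)$ \cite{Buc02}. Nonrational intersections of Schubert varieties also appear in \cite{BC12,GL17}.

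Section~\ref{sec:euler} relates atom coefficients to triple intersections. Section~\ref{sec:cycling} finds the triple intersections that can have higher cohomology for $n\le6$. Section~\ref{sec:six} proves positivity in that range. Section~\ref{sec:seven} treats seven variables and completes the proofs of the results above.

\section{Atom coefficients as Euler characteristics}\label{sec:euler}

This section sets up the universal triple intersection, computes its canonical bundle in the cases we need, and gives the filtration that reduces cohomological questions to its general fibre. We work over $\CC$.

\subsection{Geometric conventions}

Let $X=G/B$ be the variety of complete flags $V_\bullet$ in $\CC^n$. For $\mu\in\ZZ^n$, the symbol $x^\mu$ also denotes the line bundle $\bigotimes_i(V_i/V_{i-1})^{\otimes(-\mu_i)}$, and we put $y^\mu=x^{(\mu_n,\dots,\mu_1)}$. So $x^\mu$ is globally generated when $\mu$ is weakly decreasing, and $y^\mu$ when $\mu$ is weakly increasing. Isomorphisms of line bundles are understood $\operatorname{SL}_n$-equivariantly, which allows us to ignore constant vectors in exponents. Put $\delta=(0,1,\dots,n-1)$, so that $\omega_X=x^{2\delta}=y^{-2\delta}$. Bott's theorem says that
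\begin{equation}\label{eq:bott}
 H^m(X,y^{\mu-\delta})\ne0\iff\text{$\mu$ has distinct entries and exactly $m$ inversions}.
\end{equation}
Here an \emph{inversion} of a sequence or permutation $\mu$ is a pair of positions $i<j$ with $\mu_i>\mu_j$. Let $q_i$ be the $\mathbb P^1$-bundle that forgets $V_i$. The functor $D_i=q_i^*Rq_{i*}$ acts as $\pi_i$ on classes of line bundles in equivariant $K$-theory.

For $u\in S_n$, let $\Omega_u\subseteq X\times X$ be the closure of the $G$-orbit of the pair $(V,E)$ with $V_i=\langle e_{u(1)},\dots,e_{u(i)}\rangle$ and $E_i=\langle e_n,\dots,e_{n-i+1}\rangle$. Its fibre over a flag $E$ in the second factor is a Schubert variety $\Omega_u(E)$ of codimension $\ell(u)$, whose class is the Schubert polynomial $\fS_u$. The boundary $\partial$ of $\Omega_u$ is the union of the divisors $\Omega_{ut_{ij}}$ over the \emph{covers} of $u$, meaning the transpositions $t_{ij}$ with $i<j$ and $\ell(ut_{ij})=\ell(u)+1$. On $\Omega_u$, the bundles $x^\mu$ come from the first factor and the bundles $y^\mu$ from the second. We use the following standard facts \cite{Ram87,BK05,Bri05}.

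\begin{enumerate}[label=(S\arabic*)]
\item Schubert varieties are normal and Cohen--Macaulay, with rational singularities. Intersections of unions of Schubert varieties for one flag are reduced. If $L$ is a globally generated line bundle on $X$, then all its sections on $\Omega_u(E)$ extend to $X$, and neither $L$ nor $L(-\partial)$ has higher cohomology on $\Omega_u(E)$.
\item Applied in the first factor, $D_i$ takes $\cO_{\Omega_u}$ to $\cO_{\Omega_{u'}}$, where $u'$ is the shorter of $u$ and $us_i$. The same holds for $\Omega_u(E)$. Applied in the second factor, $D_{n-i}$ replaces $u$ by the shorter of $u$ and $s_iu$.
\item The canonical sheaf of $\Omega_u$ is $x^\delta y^{-\delta}(-\partial)$. For $g\in\ZZ^n$, the bundle $x^{-g}y^{g\circ u^{-1}}$ on $\Omega_u$ has divisor $\sum(g_j-g_i)\Omega_{ut_{ij}}$, summed over the covers of $u$.
\end{enumerate}

Let $a\in\ZZ^n$ have weakly increasing rearrangement $\alpha$. Its \emph{standardization} $\std(a)$ is the shortest $u\in S_n$ with $a=\alpha\circ u$. The direct image of $y^\alpha|_{\Omega_u}$ on the first factor is the homogeneous vector bundle $\cP_a$ with fibre $P(-a)$ and character $\kappa_a$. The higher direct images vanish by (S1).

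\subsection{The universal triple intersection}

Put $M=X^3$. For a triple $\bw=(u,v,w)\in S_n^3$, let $\ell(\bw)=\ell(u)+\ell(v)+\ell(w)$, and define
\[
 Z_\bw=\{(V,E,E',E'')\in X\times M: V\in\Omega_u(E)\cap\Omega_v(E')\cap\Omega_w(E'')\},\qquad K_\bw=Rp_*\cO_{Z_\bw},
\]
where $p$ is the projection to $M$. The variety $Z_\bw$ is a fibre bundle over $X$ whose fibre is a product of three Schubert varieties. It is therefore irreducible, with rational singularities. The general fibre $F_\bw$ of $p$ is empty or normal of pure dimension $\binom n2-\ell(\bw)$. General translates of Schubert varieties meet properly and are Cohen--Macaulay, so the derived tensor product of their structure sheaves is the structure sheaf of their intersection.

For an equivariant complex $K$ on $M$, put $\chi_0(K)=\sum_i(-1)^i\dim H^i(M,K)^{\operatorname{SL}_n}$.

\begin{lemma}\label{lem:euler}
Let $a,b,d\in\ZZ^n$ have weakly increasing rearrangements $\alpha,\beta,\gamma$. Put $\bw=(\std a,\std b,\std d)$ and $L=y^\alpha\boxtimes y^\beta\boxtimes y^\gamma$. Then
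\[
 H^i(a,b,d):=H^i(X,\cP_a\otimes\cP_b\otimes\cP_d)\cong H^i(M,K_\bw\otimes L).
\]
If $a$, $b$, and $c=-d$ lie in $\ZZ_{\ge0}^n$ and $|a|+|b|=|c|$, then $[\cA_c](\kappa_a\kappa_b)=\chi_0(K_\bw\otimes L)$.
\end{lemma}

\begin{proof}
Both cohomology groups are $H^i(Z_\bw,p^*L)$, by the K\"unneth and projection formulas. By Weyl's character formula, if a homogeneous bundle on $X$ has character $f$, then the multiplicity of the trivial representation in its Euler characteristic is the constant term of $f\prod_{i<j}(1-x_i/x_j)$. For $f=\kappa_a\kappa_b\kappa_{-c}$ this constant term is $[\cA_c](\kappa_a\kappa_b)$. That identity is the duality of Fu and Lascoux \cite{FL09}, in the form given in \cite[\S2.1]{Hod26}. Finally, scalar matrices act trivially because $|a|+|b|=|c|$.
\end{proof}

Call $g\in\ZZ^n$ \emph{adapted} to $u$ if $g_j-g_i=1$ for every cover $t_{ij}$ of $u$. These are the equations by which Woo and Yong detect Gorenstein Schubert varieties \cite{WY06}. In this case (S3) gives
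\begin{equation}\label{eq:adapted}
 \cO_{\Omega_u}(\partial)=x^{-g}y^{g\circ u^{-1}},\qquad \omega_{\Omega_u}=x^{\delta+g}y^{-\delta-g\circ u^{-1}}.
\end{equation}
Call $(u,v,w)$ \emph{balanced} if there are vectors $g,g',g''$ adapted to $u,v,w$ such that $g+g'+g''-\delta$ is constant.

\begin{lemma}\label{lem:balanced}
If $\bw$ is balanced, then $\omega_{Z_\bw}=p^*(\omega_M\otimes\cL)$, where
\[
 \cL=y^{\delta-g\circ u^{-1}}\boxtimes y^{\delta-g'\circ v^{-1}}\boxtimes y^{\delta-g''\circ w^{-1}}.
\]
If moreover $F_\bw$ is nonempty of dimension $e$, then $R^ip_*\cO_{Z_\bw}=0$ for $i>e$. If $F_\bw$ is also connected, then $R^ep_*\cO_{Z_\bw}=\cL^{-1}$.
\end{lemma}

\begin{proof}
Since $Z_\bw=\Omega_u\times_X\Omega_v\times_X\Omega_w$, its canonical bundle is the product of the three canonical bundles \eqref{eq:adapted} and $\omega_X^{-2}$. The total exponent of $x$ is $g+g'+g''-\delta$, which is constant. This proves the first claim. For a surjection $p\colon Z\to M$ of smooth projective varieties with relative dimension $e$, Koll\'ar proved that $R^ip_*\omega_Z=0$ for $i>e$, and that $R^ep_*\omega_Z=\omega_M$ if the fibres are connected \cite[Theorem~2.1 and Proposition~7.6]{Kol86}. Apply this to a resolution of $Z_\bw$, using its rational singularities.
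\end{proof}

\subsection{Reduction to general fibres}

Write $\tau\preceq u$ if every inversion of $\tau$ is an inversion of $u$. For line bundles, the next lemma is the Pieri--Chevalley filtration of \cite{Mat00,LS03}. We include a proof in type $A$.

\begin{lemma}\label{lem:filtration}
For any flag $E$ and any $a\in\ZZ^n$, the sheaf $\cP_a$ has a finite filtration whose layers have the form $\cO_{\Omega_\tau(E)}$ with $\tau\preceq\std(a)$.
\end{lemma}

\begin{proof}
First consider $L=\det V_k^*$ on a Schubert variety $\Omega=\Omega_\tau(E)$. Order the Pl\"ucker coordinates $f_1,f_2,\dots$ of $\operatorname{Gr}(k,n)$, in a basis compatible with $E$, so that $f_1=\dots=f_t=0$ always defines a reduced union of Schubert varieties. On this union $f_{t+1}$ is nonzero on exactly one Schubert cell. The zero scheme $W_t$ of $f_1,\dots,f_t$ in $\Omega$ is reduced by (S1). The kernel of $L|_{W_t}\to L|_{W_{t+1}}$ is generated by $f_{t+1}$. It is therefore isomorphic to $\cO_Y$, where $Y$ is the closure of the part of $\Omega$ lying over that cell. By Deodhar's lemma \cite{Deo87}, a nonempty intersection of a lower Bruhat interval with a parabolic coset has a unique maximal element. So $Y$ is empty or a Schubert variety. Iterating, we see that every globally generated line bundle $y^\alpha$ on $X$ is filtered by sheaves $\cO_{\Omega_\tau(E)}$.

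Now let $\Phi_u(\mathcal F)=R\mathrm{pr}_{1*}(\cO_{\Omega_u}\otimes\mathrm{pr}_2^*\mathcal F)$, so that $\cP_a=\Phi_u(y^\alpha)$ for $u=\std(a)$. By (S2), each layer of $y^\alpha$ is obtained from the structure sheaf of the point $E$ by functors $D_i$. By (S2) and the projection formula, $\Phi_uD_i=\Phi_{u'}$ with $u'\preceq u$. Hence $\Phi_u$ takes each layer to a sheaf $\cO_{\Omega_\tau(E)}$ with $\tau\preceq u$, and it takes the filtration of $y^\alpha$ to the required filtration.
\end{proof}

\section{Descent cycling in small rank}\label{sec:cycling}

This section shows that $F_\bw$ has no higher cohomology for $n\le6$, apart from $38$ explicit triples in $S_6^3$.

\subsection{Moves and codes}

We call $u,v,w$ the \emph{components} of $\bw$. If $i$ is an ascent of all three, a \emph{move} multiplies one component on the right by $s_i$. The inverse operation is also a move, and triples joined by moves are \emph{equivalent}. If exactly one component has a descent at $i$, then two moves transfer that descent to another component. This is \emph{cycling} at $i$, in the sense of \cite{Knu01}. The \emph{class} of $\bw$ is the set of triples obtained from it by cycling. We call $\bw$ \emph{tight} if no member of its class has a common ascent, and \emph{easy} if its class contains $(w_0,\mathrm{id},\mathrm{id})$, where $w_0$ is the longest permutation. Every triple is equivalent to a tight one, namely to any equivalent triple of maximal length.

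The \emph{window} $\bw[1,m]\in S_m^3$ records the relative order of the first $m$ entries of each component. Cycling in a window lifts to cycling in $\bw$, so the windows of a tight triple are tight. For a permutation $u$, put
\[
 h_m=\#\{i<m:u(i)>u(m)\},\qquad r_m=\#\{i\le m:u(i)<u(1)\}.
\]
The numbers $h_m$ determine $u$, and their sum is $\ell(u)$. For a triple they give vectors $\bh_m,\br_m\in\ZZ_{\ge0}^3$. We write these as strings of digits, compare them entrywise, and denote the unit vectors by $\be_k$. Two rules follow from the definitions.
\begin{enumerate}[label=(R\arabic*)]
\item A permutation has a descent at $m$ exactly when $h_m<h_{m+1}$. Right multiplication by $s_m$ interchanges the values $(p,q)$ and $(q,p+1)$ of $(h_m,h_{m+1})$, where $p\ge q$, and fixes the other $h_j$.
\item We have $r_{m+1}=r_m+1$ if $r_m+h_{m+1}\ge m$, and $r_{m+1}=r_m$ otherwise.
\end{enumerate}
The \emph{mirror} of a triple is its conjugate by $w_0$. It corresponds to dualizing all flags. It preserves tightness and easiness, and it interchanges $\bh_n$ and $\br_n$.

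\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\item Equivalent triples have isomorphic complexes $K_\bw$.
\item If $|\bh_n|\ge n$, then $F_\bw$ is empty. If $|\bh_n|=n-1$, then $F_\bw\cong F_{\bw[1,n-1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is an ascent of $v$ and $w$, then $\Omega_v$ and $\Omega_w$ are pulled back along $q_i$. By the projection formula, applying $D_i$ to $\cO_{\Omega_u}$ does not change $K_\bw$. Now (a) follows from (S2).

For (b), a flag in $\Omega_u(E)$ satisfies $V_{n-1}\supseteq E_{h_n}$. So on $F_\bw$ the hyperplane $V_{n-1}$ contains three general subspaces of total dimension $|\bh_n|$. This is impossible if $|\bh_n|\ge n$, and it determines $V_{n-1}$ if $|\bh_n|=n-1$. In the latter case $V_{n-1}$ contains no larger member of the three flags. These flags induce general flags on $V_{n-1}$, and the remaining conditions are those of $\bw[1,n-1]$.
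\end{proof}

\begin{lemma}\label{lem:easy}
Every vector in $\ZZ_{\ge0}^3$ with sum $n-1$ occurs as $\bh_n$, and also as $\br_n$, for some easy triple in $S_n^3$. If $\bw$ is tight, $\bw[1,n-1]$ is easy, and $|\bh_n|\le n-1$, then $\bw$ is easy.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose that $\bw[1,n-1]$ is easy. Cycling in this window fixes $\bh_n$ and makes $\bh_{n-1}$ any vector with sum $n-2$. If $|\bh_n|\le n-2$, choose $\bh_{n-1}\ge\bh_n$. This gives a common ascent, so $\bw$ is not tight. If $|\bh_n|=n-1$, choose $\bh_{n-1}=\bh_n-\be_k$. By (R1), cycling at $n-1$ replaces $\bh_n$ by $\bh_n-\be_k+\be_l$, for any $l$, and changes nothing else. So all triples with easy window $\bw[1,n-1]$ and $|\bh_n|=n-1$ lie in one class, which contains $(w_0,\mathrm{id},\mathrm{id})$. The statement about $\br_n$ follows by taking mirrors.
\end{proof}

\subsection{The exceptional triples}

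\begin{definition}\label{def:exceptional}
Put $\sigma_1=143265$, $\sigma_2=215436$, and $\sigma_3=321654$. The \emph{exceptional} triples are the six orderings of $(\sigma_1,\sigma_2,\sigma_3)$ and the members of two families. For $k=1,2$, the \emph{$k$th family} consists of the sixteen triples obtained from $(\sigma_k,\sigma_k,\sigma_k)$ by multiplying at most one component on the right by $s_k$, and at most one by $s_{k+3}$.
\end{definition}

The mirror interchanges $\sigma_1$ and $\sigma_2$, fixes $\sigma_3$, and interchanges the two families. In $(\sigma_1,\sigma_2,\sigma_3)$ every position is a descent of two components. In the $k$th family, every position other than $k$ and $k+3$ is a descent of at least two. Hence the set of exceptional triples is closed under moves.

\begin{proposition}\label{prop:classification}
Let $\bw\in S_n^3$ be tight. If $n\le5$ and $\ell(\bw)\le\binom n2$, then $\bw$ is easy. If $n=6$ and $\ell(\bw)\le14$, then $\bw$ is exceptional.
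\end{proposition}

\begin{proof}
We use induction on $n$, and assume that $\bw$ satisfies the length bound but is not easy. If $\bw[1,n-1]$ had length at most $\binom{n-1}2$, it would be easy, and so would $\bw$ by Lemma~\ref{lem:easy}. Its length is therefore larger, which gives $|\bh_n|\le\min(n-2,3)$. Applying this to mirrors, we find that
\begin{equation}\label{eq:row-bound}
 |\br_n|\le\min(n-2,3)\qquad\text{for every member of the class of }\bw.
\end{equation}
This excludes $n\le3$: a window of size one has length zero, and for $n=3$ we would have $|\br_3|\ge\ell(\bw[1,2])\ge2$. Assume now that $n\ge4$. Each conclusion below applies to every member of the class and to its mirror.

\emph{Step 1: the first three positions.} Up to reordering the components, the class of $\bw[1,3]$ is one of the following.
\[
\begin{array}{llcll}
\toprule
\text{type}&\text{representative}&\text{length}&\text{values of }\br_3&\text{values of }\bh_3\\
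\midrule
\text{easy}&(321,123,123)&3&\text{all with sum }2&\text{all with sum }2\\
\mathrm{I}&(231,213,213)&4&111&200,\ 020,\ 002\\
\mathrm{II}&(312,132,132)&4&200,\ 020,\ 002&111\\
\mathrm{III}&(312,231,123)&4&210,\ 020,\ 011&120,\ 200,\ 101\\
\mathrm{IV}&(321,132,213)&5&201&210\\
\mathrm{V}&(132,132,321)&5&002,\ 201,\ 021&112\\
\mathrm{VI}&(231,231,213)&5&111,\ 210,\ 120&220\\
\bottomrule
\end{array}
\]
Indeed, if exactly one component descends at $1$, the class is determined by $\bh_3$. It is easy if $|\bh_3|\le2$. The values $111,120,112,220$ give types II, III, V, VI. For $221$ and $222$ the class contains $(231,231,312)$ or $(231,231,321)$, contrary to \eqref{eq:row-bound}. If exactly one component descends at $2$, the class is likewise determined by $\br_3$. It is easy if $|\br_3|\le2$, and the values $111,210$ give types I, III. Otherwise at least two components descend at each position. Then one component is $321$, and $|\br_3|\le3$ forces type IV.

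Tightness implies $\bh_{m+1}\ne0$ for $m<n$. So (R2) gives the following observation.
\begin{equation}\label{eq:blocking}
 \text{If cycling in $\bw[1,m]$ can make $\br_m=(m-1)\be_k$ for each $k$, then it can make $|\br_{m+1}|\ge m$.}
\end{equation}
For $n=4$, the bound \eqref{eq:row-bound} allows only the easy type and type II, and \eqref{eq:blocking} excludes both. Assume from now on that $n\ge5$.

\emph{Step 2: the fourth position.} By \eqref{eq:blocking} with $m=4$ and Lemma~\ref{lem:easy}, the window $\bw[1,4]$ is not easy. So it has length at least $7$. In the easy type and in type II, the same observation and (R2) show that $\bh_4$ has a zero entry.

In the easy type we may therefore take $\bh_4=(p,q,0)$ with $p+q\ge4$. Choosing $\br_3\ge(3-p,3-q,0)$ gives $|\br_4|=4$, so this type does not occur. In type II, if $\bh_4$ had an entry $3$ and another nonzero entry in place $k$, then $\br_3=2\be_k$ would give $|\br_4|=4$. Hence $\bh_4$ is a rearrangement of $300$, $210$, or $220$. In the other types, each value of $\br_3$ with sum $3$ forces $\bh_4\le222-\br_3$. Together with the length bound, this excludes types V and VI. It leaves $\bh_4=111$ in type I, $\bh_4=012$ in type III, and $\bh_4\in\{021,020,011\}$ in type IV.

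We eliminate five of these cases using (R1).
\begin{itemize}
\item In type II with $\bh_4=210$, cycle the descent at $3$ to the third component. In type IV with $\bh_4=020$ or $011$, cycle it to the first. The new $\bh_3$ is $110$ in type II and $010$ in type IV. The new window $\bw[1,3]$ has length $3$, which is impossible.
\item In type III, the vector $\br_4$ takes the values $210$, $030$, and $012$. Each forces $\bh_5\le333-\br_4$, so $\bh_5\le101$. Only the first component can descend at $4$. Cycling that descent to the second component preserves $\bw[1,3]$ and gives $\bh_4=002$, which is impossible.
\item In type II with $\bh_4=300$, cycling the descent at $3$ to the second component gives $\bh_3=201$ and $|\bh_2|=1$. This is type III, which we have just excluded.
\end{itemize}
The remaining cases, up to reordering the components, are
\begin{equation}\label{eq:three-cases}
 \text{type I with }\bh_4=111,\qquad\text{type II with }\bh_4=220,\qquad\text{type IV with }\bh_4=021.
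\end{equation}

\emph{Step 3: $n=5$.} In the three cases of \eqref{eq:three-cases}, the length bound gives $|\bh_5|\le3$, $2$, and $2$, respectively. So exactly one component descends at $4$. Let $(\mathbf p,\mathbf q)$ be the value of $(\bh_4,\bh_5)$ after removing that descent. Giving the descent to component $k$ produces $\bh_4=\mathbf p-(p_k-q_k)\be_k$. The type is unchanged and determines $|\bh_4|$, so $t=p_k-q_k$ is independent of $k$. It follows that $|\bh_5|=|\bh_4|+1-t$. In types I and IV the vector $\bh_4$ itself is determined, so $t=0$ and $|\bh_5|=4$. In type II the entries of $\bh_4$ are at most $2$, so $t\le2$ and $|\bh_5|\ge3$. Each case is a contradiction.

\emph{Step 4: $n=6$.} To a component $u$ attach the Young diagram of pairs $(i,j)$ such that the $i$th largest of $u(1),u(2),u(3)$ exceeds the $j$th smallest of $u(4),u(5),u(6)$. The mirror transposes this diagram. The number $r_6-r_3$ is the length of row $3-r_3$. The number $h_4$ is the length of column $h_3^*+1$, where a star refers to the mirror. Also, $\ell(\bw)$ is the sum of the lengths of $\bw[1,3]$ and $\bw^*[1,3]$ and the sizes of the three diagrams. From \eqref{eq:row-bound} and \eqref{eq:three-cases} we obtain the following restrictions.
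\begin{itemize}
\item In type I, each diagram has exactly one row.
\item In type II, each diagram has at most one column, and two of them have at least two rows.
\item In type IV, the diagrams have zero, two, and one rows, respectively.
\end{itemize}
Consider the types of $\bw$ and $\bw^*$, which we may interchange. The pairs (I,\,IV), (II,\,II), and (II,\,IV) violate these restrictions. For (I,\,I), each diagram is a single box. Since $\bh_3^*\ne0$, this contradicts $\bh_4=111$.

For (I,\,II), we have $\bh_3^*=\bh_4=111$, so each diagram has at least two boxes. Since $\ell(\bw)\le14$, each is a row of exactly two boxes. Thus each component begins with $215$ or $251$ and ends with $436$ or $463$. By the two types, $251$ and $463$ each occur once. So $\bw$ belongs to the second family.

For (IV,\,IV), the component with empty diagram is $321654$, and the other two diagrams have at most four boxes in all. We have $\bh_4=021$, and $\bh_3^*$ is $210$ or $201$. In the first case the second diagram contains a $2\times2$ square, which gives too many boxes. In the second case the diagrams must be a column and a row of two boxes each. Then $\bw=(321654,143265,215436)$.
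\end{proof}

\begin{corollary}\label{cor:acyclic}
If $n\le6$ and $\bw\in S_n^3$ is not exceptional, then $H^i(F_\bw,\cO)=0$ for $i>0$. If $n\le5$, then also $\dim H^0(F_\bw,\cO)\le1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:moves}(a) and generic base change, we may assume that $\bw$ is tight. Proposition~\ref{prop:classification} then gives $\ell(\bw)\ge\binom n2$, so $F_\bw$ is finite. If $n\le5$ and $F_\bw$ is nonempty, then $\bw$ is easy and $F_\bw$ is a point.
\end{proof}

\section{Positivity in at most six variables}\label{sec:six}

We now compute all higher cohomology groups $H^i(a,b,d)$ for $n\le6$. For $n\le5$ they vanish by Lemma~\ref{lem:filtration} and Corollary~\ref{cor:acyclic}. For $n=6$, exceptional triples occur in the filtrations of many products, and the main task is to show that their contributions usually cancel.

\subsection{The exceptional curves}

Put
\[
 g^1=(0,1,1,1,2,2),\qquad g^2=(0,0,1,1,1,2),\qquad g^3=(0,0,0,1,1,1).
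\]
The permutation $\sigma_k$ is the longest element of the stabilizer of $g^k$. Every exceptional triple is equivalent to one of length $14$, and each of those has some $\sigma_k$ as a component.

\begin{lemma}\label{lem:curves}
Let $\bw=(\sigma_k,v,w)$ be exceptional of length $14$.
\begin{enumerate}
\item The triple $\bw$ is balanced. The vector adapted to a component $\sigma_l\epsilon$ is $g^l\circ\epsilon$, where $\epsilon$ is the product of the reflections applied to it in Definition~\ref{def:exceptional}.
\item The variety $F_\bw$ is a smooth connected curve of genus one.
\item If $\tau=s_j\sigma_k$ is longer than $\sigma_k$, then $g^k$ is adapted to $\tau$, and $F_{(\tau,v,w)}$ consists of two or three points.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to mirrors, the pairs $(u,g)$ claimed to be adapted in (a) and (c) are
\[
\begin{array}{llll}
(143265,011122),&(413265,101122),&(143625,011212),&(413625,101212),\\
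(321654,000111),&(243165,011122),&(315426,001112),&(421653,000111).
\end{array}
\]
In each case, $i<j$ and $u(i)<u(j)$ imply $g_j-g_i\in\{1,2\}$. When the difference is $2$, some position between $i$ and $j$ carries a value between $u(i)$ and $u(j)$, so $t_{ij}$ is not a cover. This proves adaptedness. We have $g^1+g^2+g^3=\delta$. In the two families, the adapted vectors add up to $(1,2,3,4,5,6)$ and $(0,1,2,3,4,5)$. This proves (a). By Lemma~\ref{lem:balanced}, each connected component of $F_\bw$ is a smooth curve of genus one.

We claim that $x_1$ has degree $3$ on $F_\bw$. In $H^*(X)$, write $x_i$ for the first Chern class of the bundle $x_i$, and put $z_i=-x_{7-i}$. The mirror interchanges $x_i$ and $z_i$. With $S(x)=\fS_{1432}=x_2^2x_3+(x_1x_2+x_1^2)(x_2+x_3)$, we have
\[
 \fS_{\sigma_1}=S(x)z_1,\qquad \fS_{\sigma_2}=x_1S(z),\qquad \fS_{\sigma_3}=x_1^2x_2z_1^2z_2,\qquad \fS_{\sigma_1s_1}=x_1^3(x_2+x_3)z_1.
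\]
The integral of $x^\mu$ over $X$ is the sign of the permutation sorting $\mu$ into $(5,4,3,2,1,0)$, and is zero if there is no such permutation. If $i$ is an ascent of $u$, then in an integral against an $s_i$-invariant class we may replace $\fS_{us_i}$ by $x_i\fS_u$ or by $-x_{i+1}\fS_u$. The degree of $x_1$ for $(\sigma_1,\sigma_2,\sigma_3)$ is
\[
 \int x_1^4x_2S(x)\,z_1^3z_2S(z)=\int\bigl(x^{530}z^{421}+x^{521}z^{430}+x^{431}z^{520}\bigr)=3.
\]
For the first family, the degrees of $x_1$ and $z_1$ are
\begin{align*}
 \int x_1^4(x_2+x_3)S(x)^2z_1^3z_2&=\bigl([x^{542}]-[x^{452}]\bigr)\,x_1^4(x_2+x_3)S^2=4-1=3,\\
 \int x_1S(x)^3z_1^4z_2&=\bigl([x^{532}]-[x^{523}]-[x^{352}]+[x^{253}]\bigr)\,x_1S^3=15-6-9+3=3.
\end{align*}
The other rearrangements of $542$ and $532$ do not occur. The last number is the degree of $x_1$ for the second family, so the claim holds.

Since $Z_\bw$ is irreducible, all connected components of $F_\bw$ have the same degree. A globally generated line bundle on a curve of genus one cannot have degree one. So there is exactly one connected component, which proves (b).

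In (c) we have $j\in\{k,k+3\}$, and after taking mirrors we may assume $j=k$. By Monk's rule, $x_1\fS_{\sigma_k}=\fS_{\tau_1}+\fS_{\tau_2}+\fS_{\tau_3}$, where $\tau_i(1)=k+i$ and $\tau_1=\tau$. So the finite sets $F_{(\tau_i,v,w)}$ have three points in all. The triple $\bw$ has $|\br_6|=3$, so $(\tau_i,v,w)$ has $|\br_6|=3+i$. By the mirror of Lemma~\ref{lem:moves}(b), the third set is empty and the second is a general triple intersection for $n=5$. The latter has at most one point by Corollary~\ref{cor:acyclic}.
\end{proof}

\begin{proposition}\label{prop:exceptional}
In the notation of Lemma~\ref{lem:euler}, suppose that $\bw$ is exceptional. Let $\cL$ be the line bundle on $M$ with factor $y^{\delta-g^l}$ for each component $\sigma_l\epsilon$. Then
\[
 H^0(a,b,d)=H^0(M,L),\qquad H^1(a,b,d)=H^0(M,L\otimes\cL^{-1}),\qquad H^i(a,b,d)=0\quad(i\ge2).
\]
Moreover, $H^1(a,b,d)$ embeds in $H^0(a,b,d)$ as an $\operatorname{SL}_6$-module.
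\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:balanced}, \ref{lem:moves}(a), and~\ref{lem:curves}, the cohomology sheaves of $K_\bw$ are $\cO_M$ in degree $0$ and $\cL^{-1}$ in degree $1$. The factors of $L\otimes\cL^{-1}$ have the form $y^{\alpha+g^l-\delta}$, with $\alpha+g^l$ weakly increasing. By \eqref{eq:bott}, neither $L$ nor $L\otimes\cL^{-1}$ has higher cohomology. This gives the three formulas.

For the embedding we multiply by a nonzero invariant section of $\cL$. The PRV theorem \cite{Kum88,Mat89} provides such a section if some rearrangements of the three exponents of $\cL$ add up to a constant vector. The vectors $\delta-g^l$ are $001223$, $011233$, and $012234$, and the entrywise sums
\begin{gather*}
 001223+123130+431202=555555,\\
 301202+130220+013022=444444,\qquad 032131+203113+320311=555555
\end{gather*}
cover the three cases.
\end{proof}

\subsection{Vanishing for the other triples}

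The next lemma gives the required cancellation. The first cohomology of the curve $F_{(\sigma_k,v,w)}$ is cancelled by functions on the finite sets of Lemma~\ref{lem:curves}(c).

\begin{lemma}\label{lem:cancellation}
Let $(\sigma_k,v,w)$ be exceptional of length $14$, and let $R=\Omega_v(E')\cap\Omega_w(E'')$ for general flags $E',E''$. If $a\in\ZZ^6$ and $H^1(R,\cP_a)\ne0$, then $\std(a)=\sigma_k$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_k$ and $g=g^k$. Put $\cN=x^{\delta+g}$, and let $e=14-\ell(\sigma)$ be the codimension of $R$. Fix a general flag $E$.

\emph{Step 1: cohomology of $\cN$ on Schubert varieties.} Let $\Omega=\Omega_\tau(E)$. By (S3), $\omega_\Omega\otimes\cN^{-1}=x^{-g}(-\partial)$, and $x^{-g}$ is globally generated. By (S1) and Serre duality, $H^j(\Omega,\cN)=0$ unless $j=\dim\Omega$. Suppose that some descent $i$ of $\sigma$ is an ascent of $\tau$. Then $\Omega$ is a union of fibres of $q_i$, on which $\cN$ has degree $-1$, so all the cohomology vanishes. Hence
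\begin{equation}\label{eq:N}
 H^j(\Omega,\cN)\ne0\quad\Longrightarrow\quad \sigma\preceq\tau\ \text{ and }\ j=\dim\Omega=e+1-\ell(\tau)+\ell(\sigma).
\end{equation}

\emph{Step 2: $H^1(R,\cP_a)$ embeds in $H^{e+1}(X,\cN\otimes\cP_a)$.} Let $g',g''$ be the vectors adapted to $v,w$ in Lemma~\ref{lem:curves}(a). Adjunction and \eqref{eq:adapted} give $\omega_R=x^{g'+g''}=x^{\delta-g}=\omega_X\otimes\cN^{-1}|_R$. Thus $R\mathcal Hom(\cO_R,\cN[e])\cong\cO_R$, and the section $1$ defines a distinguished triangle
\[
 \mathcal C\longrightarrow\cO_R\longrightarrow\cN[e]\longrightarrow\mathcal C[1].
\]
Tensoring with $\cO_\Omega$ and writing $F=R\cap\Omega=F_{(\tau,v,w)}$, we get an exact sequence
\[
 H^0(F,\cO)\xrightarrow{\phi_0}H^e(\Omega,\cN)\longrightarrow H^1(X,\mathcal C\otimes^{\mathbf L}\cO_\Omega)\longrightarrow H^1(F,\cO)\xrightarrow{\phi_1}H^{e+1}(\Omega,\cN).
\]
The map $\phi_i$ is Serre dual to restriction from $\Omega$ to $F$ on the cohomology of $\omega_\Omega\otimes\cN^{-1}$ in degree $\dim\Omega-e-i$. When $g$ is adapted to $\tau$, this sheaf is $\cO_\Omega$.

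If the target of $\phi_0$ is nonzero, then \eqref{eq:N} shows that $\tau$ is as in Lemma~\ref{lem:curves}(c). So $\phi_0$ is dual to $H^0(\Omega,\cO)\to H^0(F,\cO)$, which is injective because $F$ is nonempty. Thus $\phi_0$ is always surjective. If the source of $\phi_1$ is nonzero, then $(\tau,v,w)$ is exceptional by Corollary~\ref{cor:acyclic}. Definition~\ref{def:exceptional} then forces $\tau=\sigma$. So $\phi_1$ is dual to $H^0(\Omega,\cO)\to H^0(F,\cO)$, which is bijective because $F$ is connected. Thus $\phi_1$ is always injective.

It follows that $H^1(X,\mathcal C\otimes^{\mathbf L}\cO_\Omega)=0$ for every $\tau$. Lemma~\ref{lem:filtration} gives $H^1(X,\mathcal C\otimes\cP_a)=0$, and this yields the embedding.

\emph{Step 3: Bott's theorem.} Write $a=\alpha\circ u$ with $u=\std(a)$. By Step~2,
\[
 0\ne H^{e+1}(X,\cN\otimes\cP_a)=H^{e+1}(\Omega_u,\cN\otimes y^\alpha).
\]
We push forward to the second factor. By \eqref{eq:N} we have $\sigma\preceq u$, and only the top direct image of $\cN$ is nonzero. By (S3) and relative duality, it equals $\mathcal Q^*\otimes y^{-\delta}$, where $\mathcal Q$ is the homogeneous bundle with fibre $Q=H^0(\Omega_u(E),x^{-g}(-\partial))$. Hence $H^m(X,\mathcal Q^*\otimes y^{\alpha-\delta})\ne0$, where $m=\ell(u)-\ell(\sigma)$. The bundle $\mathcal Q^*$ is filtered by the line bundles $y^\nu$, with $\nu$ running over the weights of $Q$. By \eqref{eq:bott}, there is a weight $\nu$ of $Q$ such that $\alpha+\nu$ has distinct entries and exactly $m$ inversions. Since $\alpha$ is weakly increasing, each of these is an inversion of $\nu$.

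Suppose that $m\ge1$. The space $Q$ is a subquotient of the irreducible module $H^0(X,x^{-g})$. The extremal weights of that module are the rearrangements of $g$. The only one occurring in $Q$ is $g\circ u^{-1}$, the weight at the torus-fixed point of the open cell. Any other weight differs from $(1,\dots,1)$ by $\pm1$ in a single entry. For such a weight, if $\alpha+\nu$ has distinct entries then it has at most one inversion, so $m=1$. But for $m=1$ the vector $g$ is adapted to $u$, so $Q$ is one-dimensional with weight $g\circ u^{-1}$. Therefore $\nu=g\circ u^{-1}$ in all cases.

The inversions of this $\nu$ correspond to the inversions of $u$ that are not inversions of $\sigma$. There are exactly $m$ of them, so all must be inversions of $\alpha+\nu$. Choose $j$ with $\nu_j>\nu_{j+1}$. Then $j+1$ precedes $j$ in $u$, and the minimality of $u$ gives $\alpha_j<\alpha_{j+1}$. There are indices $i\le j<l$ with $\nu_i-\nu_l=1$: either $(j,j+1)$ works, or $(\nu_j,\nu_{j+1})=(2,0)$ and we pair one of these entries with an entry $1$ of $\nu$. Then $\alpha_i+\nu_i\le\alpha_l+\nu_l$, so $(i,l)$ is an inversion of $\nu$ but not of $\alpha+\nu$. This contradiction shows that $m=0$ and $u=\sigma$.
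\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $n\le6$ and $a,b,d\in\ZZ^n$. If $H^i(a,b,d)\ne0$ for some $i>0$, then $n=6$ and $(\std a,\std b,\std d)$ is exceptional.
\end{theorem}

\begin{proof}
Filter $\cP_b$ and $\cP_d$ by Lemma~\ref{lem:filtration}, using general flags $E',E''$. We find $v\preceq\std(b)$ and $w\preceq\std(d)$ with $H^i(R,\cP_a)\ne0$, where $R=\Omega_v(E')\cap\Omega_w(E'')$. Filtering $\cP_a$ with a third general flag gives $u\preceq\std(a)$ with $H^i(F_{(u,v,w)},\cO)\ne0$. By Corollary~\ref{cor:acyclic}, we have $n=6$ and $(u,v,w)$ is exceptional. Lemmas~\ref{lem:moves}(a) and~\ref{lem:curves}(b) give $i=1$.

Let $\Sigma$ be the set of components of exceptional triples. We claim that $\std(a)\in\Sigma$. If $(u,v,w)$ is an ordering of $(\sigma_1,\sigma_2,\sigma_3)$, this is Lemma~\ref{lem:cancellation}. Suppose that it lies in the $k$th family. For each $j\in\{k,k+3\}$ that is an ascent of both $v$ and $w$, multiply $v$ on the right by $s_j$ and sort $a_j,a_{j+1}$ into weakly increasing order. Call the results $\tilde v$ and $\tilde a$. The triples $(\std a,v,w)$ and $(\std\tilde a,\tilde v,w)$ are equivalent. Moreover,
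\[
 H^1(R,\cP_a)=H^1\bigl(X,\ K_{(\std a,v,w)}|_{X\times\{(E',E'')\}}\otimes y^\alpha\bigr),
\]
where $\alpha$ is the weakly increasing rearrangement of $a$. So this group is unchanged by the replacement, by Lemma~\ref{lem:moves}(a). The triple $(\sigma_k,\tilde v,w)$ is exceptional of length $14$, and Lemma~\ref{lem:cancellation} gives $\std(\tilde a)=\sigma_k$. Hence $\std(a)\in\sigma_k\langle s_k,s_{k+3}\rangle\subseteq\Sigma$, as claimed. By symmetry, $\std(b)$ and $\std(d)$ also lie in $\Sigma$.

It remains to check that $\Sigma$ is an antichain for $\preceq$, since then $(\std a,\std b,\std d)=(u,v,w)$. Its elements, with their descent sets, are
\[
\begin{array}{lllll}
\text{length 4:}&143265\ \{2,3,5\},&215436\ \{1,3,4\};\\
\text{length 5:}&413265\ \{1,3,5\},&215463\ \{1,3,5\},&143625\ \{2,4\},&251436\ \{2,4\};\\
\text{length 6:}&413625\ \{1,4\},&251463\ \{2,5\},&321654\ \{1,2,4,5\}.
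\end{array}
\]
A strict relation requires an increase in length and an inclusion of descent sets. The only candidates are $143625\prec321654$ and $251436\prec321654$. Both fail because of the inversion $(2,5)$.
\end{proof}

\begin{corollary}\label{cor:positive}
If $n\le6$, then $[\cA_c](\kappa_a\kappa_b)\ge0$ for all $a,b,c\in\ZZ_{\ge0}^n$.
\end{corollary}

\begin{proof}
We may assume $|a|+|b|=|c|$. By Lemma~\ref{lem:euler}, the coefficient is the alternating sum of the dimensions of the invariants in $H^i(a,b,-c)$. By Theorem~\ref{thm:vanishing} and Proposition~\ref{prop:exceptional}, the groups with $i\ge2$ vanish and $H^1$ embeds equivariantly in $H^0$.
\end{proof}

\section{The seven-variable family and its consequences}\label{sec:seven}

We now construct a balanced triple in $S_7^3$ for which $Z_\bw\to M$ has degree two. Relaxing one Schubert condition turns its general fibre into a curve of genus two, and this gives the two negative terms in \eqref{eq:seven}.

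\subsection{Proof of the coefficient formula}

For the rest of the paper, put $\bw=(1432765,\ 3216547,\ 3165274)$.

\begin{proposition}\label{prop:genus-two}
In the $\operatorname{SL}_7$-equivariant $K$-theory of $M$,
\begin{equation}\label{eq:K-seven}
 [K_\bw]=1-y^{-(0,0,1,2,2,3,4)}\boxtimes y^{-(0,1,2,2,3,4,4)}\boxtimes\bigl(y^{-(0,0,1,2,3,4,4)}+y^{-(0,0,2,1,3,4,4)}\bigr).
\end{equation}
In particular, $\chi(F_\bw,\cO)=-1$.
\end{proposition}

\begin{proof}
Multiplying the third component on the left by $s_3$ gives the triple $\bw'=(1432765,\ 3216547,\ 4165273)$, of length $21$. Consider the vectors
\[
 g=(0,1,1,1,2,2,2),\qquad g'=(0,0,0,1,1,1,2),\qquad g''=(0,0,1,1,1,2,2),
\]
whose sum is $\delta$. Each component of $\bw'$ decreases on the three blocks where its vector is constant. No cover joins the first block to the last. This is clear for the first two components. For $4165273$, the increasing pairs of values from these blocks are $(4,7)$, $(1,7)$, and $(1,3)$, and they are separated by the values $6$, $6$, and $2$. So $\bw'$ is balanced, and the line bundle of Lemma~\ref{lem:balanced} is
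\[
 \cL=y^{(0,0,1,2,2,3,4)}\boxtimes y^{(0,1,2,2,3,4,4)}\boxtimes y^{(0,0,0,3,3,4,4)}.
\]

The triple $\bw'$ has $\bh_7=204$ and $\bw'[1,6]=(\sigma_1,\sigma_3,s_2\sigma_2)$. By Lemmas~\ref{lem:moves}(b) and~\ref{lem:curves}(c), $F_{\bw'}$ consists of $N$ points, where $N\in\{2,3\}$. By Lemma~\ref{lem:balanced}, $\mathcal E=K_{\bw'}$ is a sheaf of rank $N$, and Grothendieck duality gives $R\mathcal Hom(\mathcal E,\cO_M)\cong\mathcal E\otimes\cL$. The right side is a sheaf and $M$ is smooth, so $\mathcal E$ is locally free. Taking determinants gives $(\det\mathcal E)^{-2}\cong\cL^N$. The group $\operatorname{Pic}M$ is free, and $\cL$ has degree one on some curve. Hence $N=2$ and $\det\mathcal E=\cL^{-1}$. The trace splits off $\cO_M$ from $\mathcal E$, so
\[
 K_{\bw'}=\cO_M\oplus\cL^{-1}.
\]
By (S2), $K_\bw$ is obtained from $K_{\bw'}$ by applying $D_4$ in the third factor of $M$. In $K$-theory this operator fixes $1$, is linear over the $y_i$ with $i\ne3,4$, and takes $y_4^{-3}$ to $-y_3^{-1}y_4^{-2}-y_3^{-2}y_4^{-1}$. This proves \eqref{eq:K-seven}. The rank of this class is $\chi(F_\bw,\cO)$.
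\end{proof}

For $t\in\ZZ^{n-1}$, let $\mathcal K(t)$ be Kostant's partition function in simple-root coordinates. It counts the expressions of $\sum_it_i(\varepsilon_i-\varepsilon_{i+1})$ as an unordered sum of positive roots, and it is weakly increasing in each $t_i$. For partitions $\lambda,\mu,\nu$ with $\lambda+\mu-\nu=\sum_it_i(\varepsilon_i-\varepsilon_{i+1})$, we have
\begin{equation}\label{eq:steinberg}
 c_{\lambda\mu}^\nu=\mathcal K(t)\qquad\text{if }t_i\le\min(\lambda_i-\lambda_{i+1},\ \mu_i-\mu_{i+1})\text{ for all }i.
\end{equation}
Indeed, in Steinberg's formula \cite[\S24.4]{Hum72}, every other term evaluates $\mathcal K$ at a vector with a negative entry.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
The standardizations of $a,b,-c$ are the components of $\bw$. Their weakly increasing rearrangements are the reversal of $\lambda$, the reversal of $\mu$, and $-\nu$. Apply Lemma~\ref{lem:euler} and \eqref{eq:K-seven}. By the Borel--Weil theorem, the term $1$ contributes $c_{\lambda\mu}^\nu$. The other two terms replace $\lambda,\mu$ by $\lambda',\mu'$. They replace $\nu$ by $\nu+(0,0,1,2,3,4,4)$ and $\nu+(0,0,2,1,3,4,4)$, which become $\nu'$ and $\nu''$ after subtracting the constant vector $(6,\dots,6)$.

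Since $\lambda,\mu,\nu$ are strictly decreasing, $\lambda'$ and $\mu'$ are partitions, and consecutive entries of $\nu'$ or $\nu''$ increase by at most one. If such an increase occurs, the corresponding term is zero by \eqref{eq:bott}. Otherwise the term is a tensor product multiplicity, which is zero if the last entry is negative. This proves \eqref{eq:seven}.

The family \eqref{eq:family} is the case $\lambda=\mu=m(6,5,4,3,2,1,0)$ and $\nu=m(11,10,8,6,4,2,1)$. Write $\mathbf m=(m,\dots,m)\in\ZZ^6$ and $f(m)=\mathcal K(\mathbf m)$. For $m\ge100$, equation \eqref{eq:steinberg} applies to all three terms of \eqref{eq:seven} and gives
\[
 [\cA_c](\kappa_a\kappa_b)=\mathcal K(\mathbf m)-\mathcal K\bigl(\mathbf m-(2,3,3,3,3,2)\bigr)-\mathcal K\bigl(\mathbf m-(2,3,4,3,3,2)\bigr)\le f(m)-2f(m-4).
\]
The function $f$ is the Ehrhart polynomial of the polytope of unit flows from $1$ to $7$ along the edges $i\to j$ with $i<j$. This is a lattice polytope of dimension $15$. By Stanley's nonnegativity theorem \cite{Sta80}, $f(m)$ is a nonnegative combination of the binomial coefficients $\binom{m+j}{15}$ with $0\le j\le15$. Hence $f(m-1)\ge(1-15/m)f(m)$ for $m\ge15$. For $m\ge100$ we obtain
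\[
 f(m-4)\ge(82/97)^4f(m)>\tfrac12f(m),
\]
so the coefficient is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:positive} covers $n\le6$, and Theorem~\ref{thm:seven} covers $n=7$. Appending zeros to a weak composition changes neither its key polynomial nor its atom, so the counterexamples persist for all $n\ge7$.
\end{proof}

\subsection{Proofs of the filtration, Lascoux, and density statements}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
By van der Kallen's criterion, a finite-dimensional $B$-module $U$ has a relative Schubert filtration if and only if $H^i(B,U\otimes P(-d))=0$ for all $i>0$ and all $d\in\ZZ^n$ \cite{vdK89,vdK93}. This is the usual criterion in the highest weight category whose costandard objects are the $Q(\nu)$ and whose standard objects are the $P(-\nu)^*$; see also \cite{SvdK24}. In characteristic zero,
\[
 H^i\bigl(B,P(-a)\otimes P(-b)\otimes P(-d)\bigr)=H^i(a,b,d)^G.
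\]
For $n\le5$ these groups vanish for $i>0$ by Theorem~\ref{thm:vanishing}. The vanishing passes to extensions, so the criterion holds for any tensor product of two modules with excellent filtrations.

For $n=6$, take $a=b=(0,2,1,0,3,2)$ and $d=a-(4,\dots,4)$. All three have standardization $\sigma_1$, and the increasing rearrangement of $a$ is $\delta-g^1$. So $L=\cL$ in Proposition~\ref{prop:exceptional}, and $H^1(a,a,d)=H^0(M,\cO_M)=\CC$. The group $G$ acts trivially on it because $2|a|+|d|=0$. Hence $P(-a)\otimes P(-a)$ has no relative Schubert filtration. Its character is atom positive by Corollary~\ref{cor:positive}. For $n\ge7$, Theorem~\ref{thm:main} gives a tensor product whose character is not a sum of atoms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lascoux}]
Setting $\beta=0$ in such an expansion would write $\kappa_a\kappa_b$ as a nonnegative combination of atoms, contrary to Theorem~\ref{thm:seven}.
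\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
A nonzero coefficient requires $|a|+|b|=|c|$, which gives the upper bound. For the lower bound, choose $\mathbf v\in S_n^3$ with $\mathbf v[1,7]=\bw$ and $|\bh_m|=m-1$ for $7<m\le n$. By Lemma~\ref{lem:moves}(b) and Proposition~\ref{prop:genus-two}, the class of $K_{\mathbf v}$ has rank $-1$. The $\operatorname{SL}_n$-equivariant $K$-theory of $M$ is spanned by line bundles, by the projective bundle theorem. So $[K_{\mathbf v}]=\sum_jm_j[L_j]$ with $\sum_jm_j=-1$. The centre acts trivially on $K_{\mathbf v}$, so we may assume that it acts trivially on each $L_j$.

On each open chamber of its support, $\mathcal K$ agrees with a polynomial of degree $D=\binom{n-1}2$ \cite{Stu95}. Its leading form $\operatorname{vol}(t)$ is the volume of a flow polytope and is positive there. Fix one chamber. In the hyperplane $|\lambda|+|\mu|=|\nu|$ of $(0,1)^{3n}$, choose a closed ball on which the vector $t$ of \eqref{eq:steinberg} lies in this chamber and all differences $\lambda_i-\lambda_{i+1}$, $\mu_i-\mu_{i+1}$, $\nu_i-\nu_{i+1}$ exceed $\max_jt_j$. Such a ball exists: take $\lambda,\mu$ strictly decreasing with entries less than $1/2$, and take $t$ small.

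The dilate of this ball by $H$ contains $\Theta_n(H^{3n-1})$ integer points $(\lambda,\mu,\nu)$. For each of them, rearrange $\lambda,\mu,\nu$ into $a,b,c$ so that $(\std a,\std b,\std(-c))=\mathbf v$. Tensoring with $L_j$ shifts $\lambda,\mu,\nu$ by fixed vectors. For large $H$, Lemma~\ref{lem:euler} and \eqref{eq:steinberg} therefore give fixed vectors $t^{(j)}$ such that
\[
 [\cA_c](\kappa_a\kappa_b)=\sum_jm_j\,\mathcal K\bigl(t+t^{(j)}\bigr)=-\operatorname{vol}(t)+O_n(H^{D-1}).
\]
On the dilated ball, $\operatorname{vol}(t)$ is at least a positive constant times $H^D$. So all of these coefficients are negative once $H$ is large.
\end{proof}

\begin{thebibliography}{HLMW11}

\bibitem[Ale26]{Ale26} P.~Alexandersson, \emph{Counterexamples to flagged LLT and nonsymmetric Macdonald atom positivity}, arXiv:2611.16899.

\bibitem[BC12]{BC12} S.~Billey and I.~Coskun, \emph{Singularities of generalized Richardson varieties}, Comm. Algebra \textbf{40} (2012).

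\bibitem[Bri03]{Bri03} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, in Commutative Algebra, Contemp. Math. \textbf{331}, Amer. Math. Soc., 2003.

\bibitem[Bri05]{Bri05} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progr. Math. \textbf{231}, Birkh\"auser, 2005.

\bibitem[Buc02]{Buc02} A.~S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002).

\bibitem[Deo87]{Deo87} V.~V. Deodhar, \emph{A splitting criterion for the Bruhat orderings on Coxeter groups}, Comm. Algebra \textbf{15} (1987).

\bibitem[FL09]{FL09} A.~M. Fu and A.~Lascoux, \emph{Non-symmetric Cauchy kernels for the classical groups}, J. Combin. Theory Ser. A \textbf{116} (2009).

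\bibitem[GL17]{GL17} M.~Gillespie and J.~Levinson, \emph{Monodromy and $K$-theory of Schubert curves via generalized jeu de taquin}, J. Algebraic Combin. \textbf{45} (2017).

\bibitem[HLMW11]{HLMW11} J.~Haglund, K.~Luoto, S.~Mason, and S.~van Willigenburg, \emph{Refinements of the Littlewood--Richardson rule}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[Hod26]{Hod26} R.~Hodges, \emph{Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations}, arXiv:2609.28169.

\bibitem[Hum72]{Hum72} J.~E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem[Knu01]{Knu01} A.~Knutson, \emph{Descent-cycling in Schubert calculus}, Experiment. Math. \textbf{10} (2001).

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem[Kou20]{Kou20} T.~Kouno, \emph{Decomposition of tensor products of Demazure crystals}, J. Algebra \textbf{546} (2020).

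\bibitem[Kum88]{Kum88} S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. \textbf{93} (1988).

\bibitem[LS03]{LS03} P.~Littelmann and C.~S. Seshadri, \emph{A Pieri--Chevalley type formula for $K(G/B)$ and standard monomial theory}, in Studies in Memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003.

\bibitem[Mat89]{Mat89} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. \textbf{69} (1989).

\bibitem[Mat00]{Mat00} O.~Mathieu, \emph{Positivity of some intersections in $K_0(G/B)$}, J. Pure Appl. Algebra \textbf{152} (2000).

\bibitem[MPS21]{MPS21} C.~Monical, O.~Pechenik, and D.~Searles, \emph{Polynomials from combinatorial $K$-theory}, Canad. J. Math. \textbf{73} (2021).

\bibitem[Pun16]{Pun16} A.~Y. Pun, \emph{On deposition of the product of Demazure atoms and Demazure characters}, arXiv:1606.02291.

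\bibitem[Ram87]{Ram87} A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. IH\'ES \textbf{65} (1987).

\bibitem[SvdK24]{SvdK24} A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $\operatorname{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, arXiv:2407.13653.

\bibitem[Sta80]{Sta80} R.~P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980).

\bibitem[Stu95]{Stu95} B.~Sturmfels, \emph{On vector partition functions}, J. Combin. Theory Ser. A \textbf{72} (1995).

\bibitem[vdK89]{vdK89} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. \textbf{201} (1989).

\bibitem[vdK93]{vdK93} W.~van der Kallen, \emph{Lectures on Frobenius Splittings and $B$-modules}, Tata Institute of Fundamental Research, 1993.

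\bibitem[WY06]{WY06} A.~Woo and A.~Yong, \emph{When is a Schubert variety Gorenstein?}, Adv. Math. \textbf{207} (2006).

\end{thebibliography}
\end{document}
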